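# Log-convexity of harmonic functions on manifolds from the Dirichlet principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Mangoubi's convexity theorem for the spherical $L^2$-norm of a harmonic function under sectional curvature bounds. Earlier proofs rest on a Rellich-type identity and on estimates of its error terms inside the ball. We replace both by comparing the energy of the function with that of one explicit competitor. The proof treats both signs of the curvature at once, and it gives a stronger inequality than the original.

## 1. Introduction

Let $N$ be a smooth Riemannian manifold of dimension $n\ge2$. Let $B_r$ and $S_r$ be the geodesic ball and sphere of radius $r$ about a point $p$. For $K\in\mathbb R$, let $\sin_K$ be the solution of $y''+Ky=0$ with $y(0)=0$ and $y'(0)=1$. Put $\cot_K=\sin_K'/\sin_K$ and $K^\pm=\max(\pm K,0)$.

**Theorem.** *Let $0<R\le\min\big(\operatorname{inj}(p),\,\pi/(2\sqrt{K^+})\big)$, let $u\not\equiv0$ be harmonic on $B_R$, and let*
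$$q(r)=\int_{S_r}u^2 .$$
*The following hold for $0<r<R$.*

*(i) If $\operatorname{Sec}\le K$ on $B_R$, then $(\log q)'\ge(n-1)\cot_K r$. Equivalently, $q/\sin_K^{n-1}$ is nondecreasing.*

*(ii) If $\kappa\le\operatorname{Sec}\le K$ on $B_R$ and $\delta=\cot_\kappa-\cot_K$, then*
$$(\log q)''+\big(\cot_K r+n\,\delta(r)\big)(\log q)'\ \ge\ -K-(n-2)K^+ .\tag{1}$$

### Previous results

In $\mathbb R^n$ the theorem is due to Agmon [1] and Almgren [2]. Garofalo and Lin [6] proved an approximate version for variable coefficients. The main theorem of Mangoubi [7] (Theorem 2.3 in the arXiv version) consists of (i) and the inequality
$$(\log q)''+\big(\cot_K r+(n+1)\delta(r)\big)(\log q)'\ \ge\ -K-(n-2)K^+-(2n-3)(K-\kappa).\tag{2}$$
Since $\delta\ge0$, $(\log q)'\ge0$ and $K\ge\kappa$, inequality (1) implies (2) on the same range of radii.

The difficulty in (ii) is to bound the tangential energy of $u$ on $S_r$ from below. Mangoubi rescales $u$, differentiates the difference between the tangential and normal energies, estimates the result, and integrates from the centre. His proof has seventeen lemmas.

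Berge [3] gave a second proof, the simplest I know of, with a slight improvement for nonconstant positive curvature. She derives it from a general theorem on level sets. The same difference of energies is written as an integral over the ball, using a weighted Rellich-type identity of Hörmander, and is then estimated by comparison geometry. The case $K<0$ uses a modified form of the general theorem. Di Cerbo's recent convexity results for rotationally symmetric manifolds [4] also start from a Rellich-type identity.

### What is new

We obtain the lower bound directly from the Dirichlet principle. The idea is clearest on the Euclidean unit ball. Normalize $\int_{S_1}u^2=1$. Let $F>0$ be the energy of $u$ in $B_1$, and let $T$ be its tangential energy on $S_1$. The function $\rho^F u(1,\theta)$ has the same boundary values as $u$, so it has at least as much energy:
$$F\le\frac{F^2+T}{2F+n-2},\qquad\text{that is,}\qquad T\ge F^2+(n-2)F .$$
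This is exactly the bound that convexity requires. We show that the same comparison gives the full curved theorem. It simplifies the proof in three ways.

- No Rellich identity is used, in integrated or differentiated form. The gradient of $u$ is never differentiated.
- No error terms involving $u$ are estimated inside the ball. After the comparison, only explicit functions of one variable remain.
- There is no case distinction on the sign of $K$, and no need for the trigonometric estimates of [7].

As a by-product, $n+1$ in (2) becomes $n$ and the term $(2n-3)(K-\kappa)$ disappears.

Comparison with a homogeneous extension is a classical route to monotonicity formulas for minimizers; see Schoen–Uhlenbeck [9] and Weiss [10]. Test functions with separated variables also appear in Steklov eigenvalue comparison; see Escobar [5]. I claim no novelty for the Euclidean computation above. The differentiation of $q$ and the use of Cauchy–Schwarz in §2.3 are as in [3, 7]. The contribution is the proof of the Lemma in §2.2 and the resulting short proof of (1).

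## 2. Proof

We prove the inequalities at every radius where $q>0$. In §2.4 we check that this means every radius.

### 2.1. Notation and part (i)

In polar coordinates $(\rho,\theta)$ the metric is $d\rho^2+g_\rho$. The principal curvatures $\lambda_1,\dots,\lambda_{n-1}$ of $S_\rho$ are the eigenvalues of $\frac12\partial_\rho g_\rho$ with respect to $g_\rho$. With $h=\sum\lambda_i$, the area element satisfies $\partial_\rho\,dA_\rho=h\,dA_\rho$.

We use two textbook facts [8]. The first is the Hessian comparison theorem:
$$0<\cot_K\rho\le\lambda_i\le\cot_\kappa\rho\qquad(0<\rho<R).\tag{3}$$
The lower bound needs only $\operatorname{Sec}\le K$. The second is the traced Riccati equation $\partial_\rho h=-\operatorname{Ric}(\partial_\rho,\partial_\rho)-\sum\lambda_i^2$. Together with (3), it gives
$$\partial_\rho h\ge-(n-1)K-h\cot_\kappa\rho .\tag{4}$$

Green's formula gives $\int_{S_r}uu_\rho=\int_{B_r}|\nabla u|^2$. Hence
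$$q'=\int_{S_r}\big(2uu_\rho+hu^2\big)=2\int_{B_r}|\nabla u|^2+\int_{S_r}hu^2 .\tag{5}$$
Write $\nabla^S$ for the gradient along the sphere, and put
$$F=\frac1q\int_{B_r}|\nabla u|^2,\qquad H=\frac1q\int_{S_r}hu^2,\qquad T=\frac1q\int_{S_r}|\nabla^Su|^2 .$$
Then $(\log q)'=2F+H$. We have $F\ge0$, and $H\ge(n-1)\cot_K r$ by (3). This proves (i).

### 2.2. The energy comparison

Assume now that $\kappa\le\operatorname{Sec}\le K$. The function $\delta$ is nonnegative. It is also nondecreasing, because $\delta'=1/\sin_K^2-1/\sin_\kappa^2\ge0$.

**Lemma.** *Fix $r$, and put $m=(n-2)\cot_K r-\delta(r)$ and $\beta=\frac12(n-2)K^-$. Then*
$$T\ge F^2+mF-\beta .$$

*Proof.* This is trivial if $F=0$, so let $F>0$. In this proof $q,F,T$ denote the values at the fixed radius $r$, and primes denote $d/d\rho$. For $0<\rho\le r$ put
$$a=\frac{\sin_K\rho}{\sin_K r},\qquad b=\frac{\sin_\kappa\rho}{\sin_\kappa r},\qquad \varphi=\exp\Big(-F\int_\rho^r\frac{dt}{b(t)}\Big),\qquad W=\frac{\varphi^2a^{n-2}}{b}.$$
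All four functions equal $1$ at $\rho=r$, and $0<b\le a\le1$. As $\rho\to0$ we have $\varphi\asymp\rho^\alpha$ and $W\asymp\rho^{2\alpha+n-3}$, where $\alpha=F\sin_\kappa r>0$. So $W$ is integrable, and $aW$ and $bW$ tend to $0$.

Let $f(\theta)=u(r,\theta)$. The competitor is
$$v(\rho,\theta)=\varphi(\rho)f(\theta).$$

Integrating (3) from $\rho$ to $r$ gives $b^2g_r\le g_\rho\le a^2g_r$. At each $\theta$ we can therefore choose a $g_r$-orthonormal basis $(e_i)$ in which $g_\rho=\operatorname{diag}(\mu_i^2)$, with $b\le\mu_i\le a$. Then
$$dA_\rho=\prod_j\mu_j\,dA_r\le a^{n-1}dA_r,$$
$$|df|^2_{g_\rho}\,dA_\rho=\sum_i (e_if)^2\,\frac{\prod_{j\ne i}\mu_j}{\mu_i}\,dA_r\le\frac{a^{n-2}}{b}\,|df|^2_{g_r}\,dA_r .$$
Since $\varphi'=F\varphi/b$ and $v=u$ on $S_r$, the Dirichlet principle gives
$$F\ \le\ \frac1q\int_{B_r}|\nabla v|^2\ \le\ \int_0^r\Big(F^2\frac ab+T\Big)W\,d\rho .\tag{6}$$
(The point $p$ causes no difficulty. The function $v$ is bounded and has finite energy, and Green's formula gives $\int_{B_r\setminus B_\varepsilon}\langle\nabla u,\nabla(v-u)\rangle=O(\varepsilon^{n-1})$. Thus $\nabla u$ and $\nabla(v-u)$ are orthogonal in $L^2(B_r)$.)

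It remains to compute two derivatives. Since $a''=-Ka\le K^-$, we have $a'(\rho)\ge\cot_K r-K^-(r-\rho)$. Also $a(\rho)\delta(\rho)\le\delta(r)$ and $a/b\ge1$. Therefore
$$(aW)'=\Big(2F\frac ab+(n-2)a'-a\delta\Big)W\ \ge\ \Big(F\frac ab+F+m-2\beta(r-\rho)\Big)W .\tag{7}$$
Since $bW=\varphi^2a^{n-2}$ and $a$ is increasing, we have $(bW)'\ge2FW$. As $b\le1$, it follows that
$$\big((r-\rho)\,bW\big)'\ \ge\ \big(2F(r-\rho)-1\big)W .\tag{8}$$
Add $F$ times (7) to $\beta$ times (8). On the right, the terms containing $r-\rho$ cancel. Integrating over $(0,r)$ gives
$$F\ \ge\ \int_0^r\Big(F^2\frac ab+F^2+mF-\beta\Big)W\,d\rho .$$
Comparing with (6), we get $(T-F^2-mF+\beta)\int_0^rW\,d\rho\ge0$. This proves the Lemma. ∎

### 2.3. Part (ii)

Differentiate the last expression in (5):
$$q''=\int_{S_r}\Big(2|\nabla u|^2+2huu_\rho+h^2u^2+u^2\partial_\rho h\Big)
=2qT+\int_{S_r}\Big(u_\rho^2+(u_\rho+hu)^2+u^2\partial_\rho h\Big).$$
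We have $\int_{S_r}uu_\rho=qF$ and $\int_{S_r}u(u_\rho+hu)=q(F+H)$. By Cauchy–Schwarz,
$$\int_{S_r}u_\rho^2\ge qF^2,\qquad \int_{S_r}(u_\rho+hu)^2\ge q(F+H)^2 .$$
Now $(\log q)''=q''/q-(2F+H)^2$. Using (4) and then the Lemma, we obtain
$$\begin{aligned}
(\log q)''&\ge 2T-2F(F+H)-H\cot_\kappa r-(n-1)K\\
&\ge-2F(H-m)-H\cot_\kappa r-(n-1)K-2\beta .
\end{aligned}$$
By (3), $H\le(n-1)\cot_\kappa r$. Hence both $H-m$ and $\cot_\kappa r$ are at most $\cot_K r+n\delta(r)$. Since $F,H\ge0$,
$$(\log q)''\ge-\big(\cot_K r+n\delta(r)\big)(2F+H)-(n-1)K-(n-2)K^- .$$
This is (1), because $2F+H=(\log q)'$ and $K+K^-=K^+$.

### 2.4. Positivity of $q$

Positivity follows from the unique continuation theorem, but it also follows from what we have proved. By (5), $q$ is nondecreasing, so the set where $q>0$ is an interval $(r_0,R)$.

Suppose $r_0>0$, and fix $r_1\in(r_0,R)$. The curvature has some lower bound on the compact ball $\overline{B_{r_1}}$. So by (1), the function $L=(\log q)'\ge0$ satisfies $L'\ge-C(L+1)$ on $(r_0,r_1)$ for some constant $C$. Then $e^{Cr}(L+1)$ is nondecreasing. Hence $L$, and therefore $\log q$, stays bounded as $r\downarrow r_0$. This contradicts $q(r_0)=0$, and the Theorem is proved. ∎

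## 3. Sharpness of the constant

This section is not needed for the proof. It shows that the right side of (1) is optimal when $\kappa=K$, for every $K$ and every $n\ge2$. Sharpness for $n\ge3$ was raised in [7, §7.2].

In constant curvature $K$, write $s=\sin_K$. Take the regular harmonic function $u=\psi(\rho)Y_k(\theta)$, where $Y_k$ is a spherical harmonic of degree $k$. Near $0$, the function $\psi$ is $\rho^k$ times an even power series with nonzero constant term. The function $y=s\psi'/\psi$ satisfies
$$sy'+y^2+(n-2)s'y=k(k+n-2).$$
Comparing power series coefficients gives
$$y(r)=k+\frac{(n-2)kK}{2(2k+n)}\,r^2+O(r^4).$$
Since $q$ is a constant multiple of $s^{n-1}\psi^2$, the left side of (1) equals $-(n-1)K+2y'/s$. As $r\to0$, this tends to
$$-(n-1)K+\frac{2k}{2k+n}\,(n-2)K .$$
For $K\ge0$, the choice $k=0$ gives $-K-(n-2)K^+$. For $K<0$, letting $k\to\infty$ gives $-K$, which is again the right side of (1).
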